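\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\ee}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\ind}{{\mathbf 1}}
\numberwithin{equation}{section}

\title[Exponential sums with automatic sequences]{Exponential sums with automatic sequences: arbitrary moduli and absolute exponents}
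\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drappeau and M\"ullner bounded the correlation of an automatic sequence with~$\e_q(f(n))$, for a rational fraction~$f$. Their exponent depends on the automaton and, unless~$f$ is quadratic, their saving comes only from primes dividing~$q$ exactly once. We prove a bound in the P\'olya--Vinogradov range for every modulus, and we replace their exponent by~$1/6$ for every automaton. For quadratic~$f$ we obtain the exponent~$1/4$ and show that it is optimal. We also show that~$1/6$ is the best exponent that bounds for two-point correlations alone can give.
\end{abstract}

\maketitle

\section{Introduction}

A sequence~$(a_n)$ is \emph{automatic} in base~$k$ when a finite automaton can compute~$a_n$ from the base-$k$ digits of~$n$. We study the sums
$$ S = \sum_{n\in\cI} a_n \e_q(f(n)), $$
where~$f$ is a rational fraction and~$\cI$ is an interval of~$x\geq1$ non-negative integers. The model case is~$f(X)=1/X$, which gives incomplete Kloosterman sums with automatic coefficients.

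Drappeau and M\"ullner~\cite[Theorem~1]{DM} proved that
\begin{equation}\label{eq:DM}
S \ll x^{1+\ee}\Big(\frac1{q_0}+\frac{q^2}{q_0x^2}\Big)^{c},
\end{equation}
where~$q_0$ is the product of the primes~$p\|q$, $p\nmid k$, modulo which~$f$ is not a polynomial of degree at most~$2$. For a quadratic polynomial~$f$ they proved
\begin{equation}\label{eq:DM2}
S \ll x^{1+\ee}\Big(\frac1q+\frac q{x^2}\Big)^{c},
\end{equation}
with an implied constant depending on the leading coefficient. For prime~$q$, this covers the \emph{P\'olya--Vinogradov range}~$x\geq q^{1/2+\ee}$. However, the exponent~$c>0$ depends on the automaton, and~\eqref{eq:DM} says nothing when~$q$ is, for instance, a square. We remove both limitations.

\subsection*{Statement of results}

Let~$k\geq2$, and let~$\cA$ be an automaton with finite set of states~$\cS$, initial state~$\sigma_0$, transition function~$\delta$ and output function~$\omega:\cS\to\CC$. It reads the most significant digit first, and~$\delta(\sigma_0,0)=\sigma_0$. We put~$a_n=\omega(\delta(\sigma_0,(n)_k))$, where~$(n)_k$ is the expansion of~$n$ in base~$k$.

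Let~$q,d\geq1$ and~$f=P/Q$, where~$P,Q\in\ZZ[X]$ have degree at most~$d$ and no prime factor of~$q$ divides all the coefficients of~$Q$. With~$\e(z)=\e^{2\pi iz}$, we set
$$ \e_q(f(n)) = \e\Big(\frac{P(n)\overline{Q(n)}}q\Big) \quad\text{if } (Q(n),q)=1, \qquad \e_q(f(n))=0 \quad\text{otherwise}, $$
where~$Q(n)\overline{Q(n)}\equiv1 \pmod q$. We regard the pair~$(P,Q)$ as part of the data, and do not require it to be coprime. In~\cite{DM}, common factors are first cancelled modulo each~$p^\nu\|q$. By the Chinese remainder theorem, that convention amounts to a particular choice of~$(P,Q)$.

\begin{definition}
We say that~$f$ is \emph{a polynomial of degree at most~$m$ modulo~$q'$} if~$P\equiv TQ\pmod{q'}$, coefficient by coefficient, for some~$T\in\ZZ[X]$ of degree at most~$m$.
\begin{enumerate}[(i)]
\item We put~$\fc_m(f)=q/q'$, where~$q'$ is the largest divisor of~$q$ with this property.
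\item We put~$q_*=\fc_1(f)$. This is the part of the modulus for which~$f$ is not linear.
\item We let~$q_1$ be the product of all primes~$p\mid q$ modulo which~$f$ is not a polynomial of degree at most~$2$.
\end{enumerate}
\end{definition}

Thus~$q_0\mid q_1\mid\fc_2(f)\mid q_*\mid q$. We write~$\tau$ for the divisor function.

\begin{theorem}\label{th:main}
There is~$C=C(d)$ such that, for all~$q$, $f$ and~$\cI$ as above,
\begin{equation}\label{eq:main}
\sum_{n\in\cI}a_n\e_q(f(n)) \ll_{\cA,d} \tau(q)^C\, x\,\Big(\frac1{\max(q_1,\,q_*^{1/(10d)})}+\frac{q_*}{x^2}\Big)^{1/6}.
\end{equation}
\end{theorem}

In particular, \eqref{eq:DM} holds with~$c=1/6$ for all automata and all degrees, since~$q_*\leq q^2/q_0$ and we may assume~$q\leq x^2$ there. The proof in~\cite{DM} gives an exponent which is at most~$1/32$.

\begin{remarks}\hfill
\begin{enumerate}[1-]
\item For~$f(X)=b/X$ with~$(b,q)=1$ we have~$q_*=q$. We therefore get a power saving in~$q$ for Kloosterman sums to \emph{every} modulus, once~$x\geq q^{1/2+\ee}$.
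\item If~$q=p$ is prime and~$f$ is not a polynomial of degree at most~$2$ modulo~$p$, then
$$ S\ll_{\cA,d} x^{2/3}p^{1/6}+xp^{-1/6}. $$
No factor~$p^\ee$ is lost, so~$S=o(x)$ as soon as~$p$ and~$x/\sqrt p$ tend to infinity. For~$a_n=1$, this is the range obtained in~\cite{FKMRRS}.
\item There can be no saving in general unless~$q_*$ is large. For polynomial~$f$, Parseval's identity gives~$b$ such that~$\e_q(f(n)+bn)$ has mean value at least~$q_*^{-1/2}$ in modulus. Moreover, the exponent~$1/(60d)$ of~$q_*$ in~\eqref{eq:main} has the right order of magnitude: for~$q=p^d$ and~$p>d\geq2$, the mean value of~$\e_q(n^d)$ is~$q^{-1/d}$.
\end{enumerate}
\end{remarks}

One might hope for square-root cancellation, that is~$c=1/2$. This is false in~\eqref{eq:DM2}, where we can determine the best exponent.

\begin{theorem}\label{th:quad}\hfill
\begin{enumerate}[(i)]
\item Let~$f$ be a quadratic polynomial with leading coefficient~$u/v$, whose coefficients have denominators coprime to~$q$. Then
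$$ \sum_{n\in\cI}a_n\e_q(f(n)) \ll_{\cA,u,v} x\Big(\frac1q+\frac q{x^2}\Big)^{1/4}. $$
\item For each~$\ee>0$, there are a base~$k$ and an automatic sequence with values in~$\{0,\pm1\}$ such that
$$ \Big|\sum_{0\leq n<q}a_n\e\Big(\frac{n^2}q\Big)\Big|\geq q^{3/4-\ee} \qquad (q=k^{2\nu},\ \nu\geq1). $$
\end{enumerate}
\end{theorem}

The exponent~$1/6$ comes from a general criterion, which is also sharp. For a finitely supported function~$g:\ZZ\to\CC$, put
$$ U(h)=\sup_{\theta\in\RR}\Big|\sum_n g(n+h)\overline{g(n)}\e(\theta n)\Big|. $$

\begin{theorem}\label{th:crit}\hfill
\begin{enumerate}[(i)]
\item Let~$|g|\leq1$, with~$g$ vanishing outside~$x$ consecutive integers. Let~$\Delta\geq1$ satisfy $\sum_{0<h<H}U(h)\leq H\Delta$ for~$1\leq H\leq x$. Then, for any interval~$\mathcal J\subset\NN$,
$$ \sum_{n\in\mathcal J}a_ng(n)\ll_\cA x^{2/3}\Delta^{1/3}. $$
\item For each~$\ee>0$ there is an automatic sequence with the following property. For all large~$x$ and all~$\Delta\in[x^{1/2},x]$, some function~$|g|\leq1$ supported on~$[0,x)$ satisfies~$U(h)\leq\Delta$ for all~$h\neq0$, and~$\sum_n a_ng(n)\geq x^{2/3-\ee}\Delta^{1/3}$.
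\end{enumerate}
\end{theorem}

Take~$x=p$ and~$\Delta=\sqrt p$ in~(ii), and extend~$g$ periodically. We obtain a function modulo~$p$ whose additively twisted correlations at non-zero shifts are all at most~$2\sqrt p$, but whose correlation with~$(a_n)$ is at least~$p^{5/6-\ee}$. Hence Weil's bound for these correlations cannot by itself give more than~$c=1/6$. The function~$g$ is not of the form~$\e_p(f(n))$, and we do not know whether~$1/6$ is the true exponent in~\eqref{eq:DM}.

Finally, much shorter intervals can be treated when~$q$ has no large prime factor.

\begin{theorem}\label{th:short}
Let~$\eta>0$. Suppose that each prime~$p\mid q$ satisfies~$p\leq xq^{-\eta}$, and that~$f$ is not a polynomial modulo any of them. Then~$S\ll_{\cA,d,\eta}xq^{-c}$, with~$c=c(d,\eta)>0$.
\end{theorem}

\subsection*{Context and overview}

The argument of~\cite{DM} uses the carry property of Mauduit and Rivat~\cite{MR} and the structure theory of~\cite{Mullner}. The dependence of~$c$ on the automaton comes from synchronization and from the reduction to strongly connected automata. We use none of these tools.

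We cut the expansion of~$n$ into blocks and apply the Cauchy--Schwarz inequality. This idea is due to Banks, Conflitti and Shparlinski~\cite{BCS}, for character sums with restricted digits. Shparlinski and Thuswaldner~\cite{ST} applied it to Weyl sums of degree at least~$3$ twisted by the Thue--Morse and Rudin--Shapiro sequences; see also~\cite{KS} for trace functions. Estimating the resulting correlations one at a time leads to~$c=1/8$. We reach~$1/6$ by averaging them with Parseval's identity. For phases which are nearly quadratic, we cut the expansion in two places, chosen according to a rational approximation of the leading coefficient.

The complete sums are handled by Weil's bound and by $p$-adic stationary phase, as in~\cite{CZ}. Theorem~\ref{th:short} uses the $q$-van der Corput method of Heath-Brown~\cite{HB} and Graham and Ringrose~\cite{GR}. For~$a_n=1$, Cochrane, Granville and Zheng~\cite{CGZ} proved results of this kind under a condition on the prime powers dividing~$q$, and they also study the $p$-divisibility of differences of rational fractions. The example in Theorem~\ref{th:quad}(ii) was suggested by the uncertainty principle for discrete Cantor sets of Dyatlov and Jin~\cite{DJ}.

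Section~\ref{sec:weil} contains the estimates without automatic coefficients, and Section~\ref{sec:auto} the facts on automata. We prove Theorem~\ref{th:crit}(i) in Section~\ref{sec:vdc} and treat quadratic phases in Section~\ref{sec:quad}. Theorems~\ref{th:main} and~\ref{th:short} are deduced in Section~\ref{sec:main}, and the lower bounds are proved in Section~\ref{sec:opt}.

Implied constants may depend on~$\cA$ and~$d$. The constant~$C$ depends on~$d$ and may change from line to line. We write~$\|y\|$ for the distance from a real number~$y$ to~$\ZZ$.

\section{Weil bounds for arbitrary moduli}\label{sec:weil}

We use Weil's bound~\cite{Weil,Bombieri} in the following form. If~$F\in\mathbb F_p(X)$ is non-constant, with numerator and denominator of degree at most~$D$, then the sum of~$\e(F(t)/p)$ over the~$t\in\mathbb F_p$ which are not poles is~$O_D(\sqrt p)$.

Fix~$p^\nu\|q$. For a polynomial or power series over~$\ZZ_p$, let~$v_p$ be the least valuation of a coefficient. For~$F=R/Q$ with~$R,Q\in\ZZ_p[X]$ and~$v_p(Q)=0$, put
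$$ \gamma_m(F)=\sup\{v_p(R-TQ):\ T\in\ZZ_p[X],\ \deg T\leq m\}. $$
Then~$v_p(\fc_m(f))=\max(0,\nu-\gamma_m(f))$. If~$\gamma=\gamma_m(f)$ is finite, we can write
\begin{equation}\label{eq:split}
f=T+p^\gamma F,\qquad F=R/Q,\quad \deg T\leq m,\quad \deg R\leq m+d,\quad \gamma_m(F)=0.
\end{equation}

\begin{lemma}\label{le:taylor}
Let~$p\nmid Q(n)$ and~$f(n+X)=\sum_ib_iX^i\in\ZZ_p[[X]]$. Then
$$ \gamma_m(f)=\min_{i>m}v_p(b_i)=\min_{m<i\leq m+d}v_p(b_i). $$
\end{lemma}

\begin{proof}
We may assume~$n=0$. Since~$Q$ is a unit of~$\ZZ_p[[X]]$, we have~$v_p(P-TQ)=v_p(f-T)$. This is largest for~$T=\sum_{i\leq m}b_iX^i$, which gives the first equality. For this~$T$, the polynomial~$P-TQ=Q\sum_{i>m}b_iX^i$ has degree at most~$m+d$. Its coefficients are therefore $\ZZ_p$-linear combinations of~$b_{m+1},\dotsc,b_{m+d}$.
\end{proof}

We give~$\Delta_hf=f(X+h)-f(X)$ the denominator~$Q(X)Q(X+h)$. Its numerator and denominator have degree at most~$2d$, and~$\e_q(\Delta_hf(n))=\e_q(f(n+h))\overline{\e_q(f(n))}$.

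\begin{lemma}\label{le:diff}
For~$m\geq2$ and~$h\neq0$, the integer~$\fc_{m-1}(\Delta_hf)$ divides~$\fc_m(f)/(h,\fc_m(f))$, and the quotient is~$O_{d,m}(1)$.
\end{lemma}

\begin{proof}
We work at one prime~$p$. If~$\gamma_m(f)=\infty$, then~$f$ is a polynomial of degree at most~$m$ over~$\ZZ_p$, and neither integer is divisible by~$p$. Otherwise use~\eqref{eq:split}, and put~$F_h=h^{-1}\Delta_hF$. Its numerator is a polynomial in~$X$ and~$h$ over~$\ZZ_p$, so~$F_h$ makes sense for all~$h\in\ZZ_p$, with~$F_0=F'$. By Gauss's lemma,
$$ \gamma_{m-1}(\Delta_hf)=\gamma_m(f)+v_p(h)+\gamma_{m-1}(F_h). $$
It suffices to show that~$\gamma_{m-1}(F_h)$ vanishes for~$p>m+d$, and is bounded in terms of~$p,m,d$ otherwise.

Over a field of characteristic~$0$ or greater than~$m+d$, if~$F_h$ is a polynomial of degree less than~$m$, then~$F$ is a polynomial of degree at most~$m$. Indeed, after subtracting such a polynomial from~$F$, we have~$F_h=0$. Then~$F$ is a rational fraction of degree at most~$m+d$ which has a non-zero period or a vanishing derivative. By the assumption on the characteristic, it is constant.

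For~$p>m+d$, we apply this over~$\mathbb F_p$ and get~$\gamma_{m-1}(F_h)=0$. For the other primes, note that the triples~$(R,Q,h)$ over~$\ZZ_p$ with~$\deg R\leq m+d$, $\deg Q\leq d$, $v_p(Q)=0$ and~$\gamma_m(R/Q)=0$ form a compact set. If~$\gamma_{m-1}(F_h)$ were unbounded on it, then at some limit point~$F_h$ would be a polynomial of degree less than~$m$. Then~$F$ would be a polynomial of degree at most~$m$ over~$\QQ_p$, hence over~$\ZZ_p$ by Gauss's lemma. This contradicts~$\gamma_m(F)=0$.
\end{proof}

A \emph{weight of scale~$x$} is a function~$w\in C^2(\RR)$, supported on an interval of length~$O(x)$, with~$w^{(j)}\ll x^{-j}$ for~$0\leq j\leq2$. Put
$$ \varrho_d(r)=\prod_{p^\mu\|r}p^{-\max(1/2,\ \mu/(d+1))}, $$
the product being over the prime factors of~$r$. For~$r'\mid r$ we have
\begin{equation}\label{eq:rho}
\varrho_d(r')\leq\varrho_d(r)(r/r')^{1/2}.
\end{equation}

\begin{lemma}\label{le:PV}
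For any weight~$w$ of scale~$x$ and any~$\theta\in\RR$,
$$ \sum_nw(n)\e_q(f(n))\e(\theta n)\ll\tau(q)^C\big(\fc_1(f)^{1/2}+x\varrho_d(\fc_1(f))\big). $$
\end{lemma}

\begin{proof}
Say that a function on~$\ZZ$ has \emph{type}~$(N,A)$ if it can be written
$$ \phi(n)=\e(\beta n)\sum_{\xi\bmod N}A_\xi\,\e(\xi n/N),\qquad \beta\in\RR,\quad |A_\xi|\leq A. $$
We use three facts about types.
\begin{itemize}
\item Two summations by parts give~$\sum_nw(n)\e(\vartheta n)\ll x(1+x\|\vartheta\|)^{-2}$. Hence we have $\sum_nw(n)\phi(n)\e(\theta n)\ll A(N+x)$.
\item If~$(N,N')=1$, a product of functions of types~$(N,A)$ and~$(N',A')$ has type~$(NN',AA')$.
\item The function equal to~$\phi(t)$ at~$n=n_0+Et$, and to~$0$ off this progression, has type~$(EN,A/E)$.
\end{itemize}
By the Chinese remainder theorem, it is now enough to prove the following for~$q=p^\nu$ and~$\fc_1(f)=p^\mu$: the function~$\e_q(f(n))$ is a sum of~$O(\mu+1)$ functions, each of some type~$(N,A)$ with~$N$ a power of~$p$ and
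\begin{equation}\label{eq:type}
AN\ll p^{\mu/2},\qquad A\ll\varrho_d(p^\mu).
\end{equation}
If~$\mu=0$, then~$\e_q(f(n))$ is a linear phase with at most~$d$ classes modulo~$p$ removed. It is thus a sum of~$O(1)$ functions of type~$(1,1)$ or~$(p,1/p)$, as required.

Let~$\mu\geq1$. The numerator of~$f''$ is non-zero, and has at most~$3d$ roots~$z\in\overline{\QQ}_p$. For~$j\geq1$, call the class~$n+p^j\ZZ$ \emph{singular} if~$|n-z|_p<p^{1-j}$ for one of these roots. There are at most~$3d$ singular classes for each~$j$. For~$j=0$, we declare~$\ZZ$ to be singular. Sort the integers~$n$ with~$p\nmid Q(n)$ according to the smallest singular class~$n+p^j\ZZ$ with~$j\leq\mu$. This divides them into~$O(\mu)$ cells
$$ \{n_0+p^jt:\ t\in\Omega\},\qquad p\nmid Q(n_0), $$
where~$\Omega$ is the complement of at most~$4d$ classes modulo~$p$.

Fix a cell, and put~$\tilde f(X)=f(n_0+p^jX)$ and~$\kappa=\nu-\gamma_1(\tilde f)$. Lemma~\ref{le:taylor} gives
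$$ \mu-(d+1)j\leq\kappa\leq\mu-2j. $$
If~$\kappa\leq0$, the phase is linear on the cell. As in the case~$\mu=0$, the cell then contributes~$O(1)$ functions with~$AN\leq1$ and~$A\leq p^{-j}$. These satisfy~\eqref{eq:type}, because~$j\geq\mu/(d+1)>0$.

If~$\kappa\geq1$, then~$j<\mu$. Write~$\tilde f=T+p^{\nu-\kappa}F$ as in~\eqref{eq:split}, with~$m=1$. We claim that
\begin{equation}\label{eq:complete}
\sum_{\substack{t\bmod p^\kappa\\ t\in\Omega}}\e\Big(\frac{F(t)-\xi t}{p^\kappa}\Big)\ll p^{\kappa/2}\qquad(\xi\in\ZZ).
\end{equation}
Granting this, the cell contributes a function of type~$(p^{j+\kappa},O(p^{-j-\kappa/2}))$. This satisfies~\eqref{eq:type}, since~$\kappa\leq\mu$ and~$j+\kappa/2\geq\max(1/2,\mu/(d+1))$.

For~$\kappa=1$, the claim is Weil's bound. Let~$\kappa\geq2$ and~$t\in\Omega$. The class of~$n_0+p^jt$ modulo~$p^{j+1}$ is not singular, so the numerator of~$F''(t+X)$ has no root with~$|X|_p<1$. Its denominator is a unit of~$\ZZ_p[[X]]$. It follows that~$F''(t)$ divides every Taylor coefficient of~$F''(t+X)$. By Lemma~\ref{le:taylor} applied to~$\tilde f$, one of the Taylor coefficients of~$F(t+X)$ of orders~$2,\dotsc,d+1$ is a unit. Therefore
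$$ v_p(F''(t))\leq\sigma:=v_p((d+1)!). $$
Let~$\lambda=\lfloor\kappa/2\rfloor$. Averaging over shifts by multiples of~$p^{\kappa-\lambda}$ restricts the sum~\eqref{eq:complete} to the solutions of~$F'(t)\equiv\xi\pmod{p^\lambda}$. These form~$O(1)$ classes modulo~$p^\lambda$. This is trivial if~$\lambda\leq2\sigma$. Otherwise, by Hensel's lemma, each solution is congruent modulo~$p^{\lambda-\sigma}$ to one of the at most~$2d$ roots of~$F'-\xi$.

Each class contributes at most~$p^{\kappa-\lambda}$, which is enough if~$\kappa$ is even or~$p\leq d+1$. In the remaining case~$F''(t)$ is a unit, and each class contributes~$p^\lambda$ times a quadratic Gauss sum of modulus~$\sqrt p$. This proves~\eqref{eq:complete}.
\end{proof}

\section{Auxiliary results on automata}\label{sec:auto}

The next lemma is all that we need to know about~$(a_n)$.

\begin{lemma}\label{le:blocks}
Let~$L$ and~$W$ be powers of~$k$.
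\begin{enumerate}[(i)]
\item As~$m\geq0$ varies, the vector~$(a_{mL+l})_{0\leq l<L}$ takes at most~$|\cS|$ values.
\item For~$m\geq0$, $0\leq y<W$ and~$0\leq l<L$, the function~$a_{mWL+yL+l}$ is a sum of~$|\cS|^2$ products~$u(m,l)v(y)$, with~$u,v\ll1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector in~(i) is determined by the state~$\delta(\sigma_0,(m)_k)$. For~(ii), let~$\mathbf y$ and~$\mathbf l$ be the expansions of~$y$ and~$l$, padded with zeros to lengths~$\log_kW$ and~$\log_kL$. Then
\[ a_{mWL+yL+l}=\sum_{\sigma,\sigma'\in\cS}\ind_{[\delta(\sigma_0,(m)_k)=\sigma]}\,\omega(\delta(\sigma',\mathbf l))\cdot\ind_{[\delta(\sigma,\mathbf y)=\sigma']}. \qedhere \]
\end{proof}

We call~$[mk^j,(m+1)k^j)\cap\ZZ$ a \emph{$k$-adic interval}. Any interval is a disjoint union of $k$-adic intervals, at most~$2k$ of each length. So a bound which is a sum of positive powers of~$x$ need only be proved for $k$-adic intervals.

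\section{Van der Corput differencing}\label{sec:vdc}

\begin{proof}[Proof of Theorem~\ref{th:crit}(i)]
We may assume~$\Delta\leq x$. Let~$H\leq x$ be a power of~$k$, and write~$n=mH+l$ with~$0\leq l<H$. By Lemma~\ref{le:blocks}(i), the non-zero vectors~$(a_{mH+l}\ind_{\mathcal J}(mH+l))_{l}$ belong to a set~$V$ with at most~$|\cS|+2$ elements. Only~$O(x/H)$ values of~$m$ contribute to the sum. By the Cauchy--Schwarz inequality,
$$ \Big|\sum_{n\in\mathcal J}a_ng(n)\Big|^2\ll\frac xH\sum_{v\in V}\sum_{m\in\ZZ}\Big|\sum_{0\leq l<H}v_l\,g(mH+l)\Big|^2\ll\frac xH\sum_{0\leq h<H}\ \sum_{l\bmod H}|\Gamma(h,l)|, $$
where
$$ \Gamma(h,l)=\sum_{n\equiv l\bmod H}g(n+h)\overline{g(n)}. $$
The terms with~$h=0$ add up to at most~$x$. For~$h>0$, Parseval's identity gives
$$ \sum_{l\bmod H}|\Gamma(h,l)|^2=\frac1H\sum_{j\bmod H}\Big|\sum_ng(n+h)\overline{g(n)}\e\Big(\frac{jn}H\Big)\Big|^2\leq U(h)^2, $$
so that~$\sum_l|\Gamma(h,l)|\leq H^{1/2}U(h)$. Hence
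$$ \Big|\sum_{n\in\mathcal J}a_ng(n)\Big|^2\ll\frac{x^2}H+xH^{1/2}\Delta. $$
We conclude by taking for~$H$ the largest power of~$k$ not exceeding~$(x/\Delta)^{2/3}$.
\end{proof}

\section{The quadratic case}\label{sec:quad}

Differencing is of no use if~$f$ is quadratic modulo most of~$q$. To cover this situation we consider
$$ S'=\sum_{n\in\cI}a_nK(n)\e(\alpha n^2+\beta n), $$
where~$\alpha,\beta\in\RR$ and~$K$ is any function of period~$r$ with~$|K|\leq1$. We put~$\theta=2\alpha r$.

\begin{lemma}\label{le:window}
Let~$L,W,M$ be powers of~$k$ with~$W\geq r$, and let~$\cI$ be a $k$-adic interval of length~$x\geq LWM$. Then~$S'\ll x(\cN/(LM))^{1/2}$, where
$$ \cN=\#\big\{(m,l)\in\ZZ^2:\ |m|<M,\ |l|<L,\ \|\theta L(mWL+l)\|\leq r/W\big\}. $$
\end{lemma}

\begin{proof}
By subdividing~$\cI$, we may assume~$x=LWM$. Write~$n=z+yL$ with~$0\leq y<W$ and~$z=mWL+l$. Here~$0\leq l<L$, and~$m$ runs over~$M$ consecutive integers. Fix the class of~$y$ modulo~$r$, and write~$y=y_0+rt$. Then~$t$ runs over at most~$2Y$ consecutive integers, where~$Y=W/r\geq1$, and~$K(n)$ depends only on~$z$. By Lemma~\ref{le:blocks}(ii), the contribution of this class is a sum of~$O(1)$ expressions
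$$ \Sigma=\sum_t\sum_zv_tu_z\,\e(\theta Lzt),\qquad u_z,v_t\ll1. $$
Apply the Cauchy--Schwarz inequality in~$t$, and majorize the range of~$t$ by a non-negative function of mass~$O(Y)$ whose Fourier transform is supported in~$[-1/Y,1/Y]$. Poisson summation gives
$$ |\Sigma|^2\ll Y^2\,\#\{(z,z'):\ \|\theta L(z-z')\|\leq1/Y\}\leq Y^2LM\cN. $$
Summing over the~$r$ classes, we get~$S'\ll W(LM\cN)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:quad}(i)]
We may assume that~$\cI$ is $k$-adic and~$v\geq1$. By the congruence $\bar v/q\equiv1/(qv)-\bar q/v\pmod1$, our sum has the form~$S'$ with~$r=v$ and~$\theta=2u/q$. Take~$L=1$. Let~$W$ be the least power of~$k$ with~$W\geq v\sqrt q$, and~$M$ the largest with~$WM\leq\min(x,q/(4|u|))$. If there is no such~$M$, the result is trivial. For~$0<|m|<M$ we have
$$ \|\theta mW\|=2|um|W/q>v/W. $$
Thus~$\cN=1$, and Lemma~\ref{le:window} gives~$S'\ll xM^{-1/2}\ll x^{1/2}q^{1/4}+xq^{-1/4}$.
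\end{proof}

For Theorem~\ref{th:main} we need a bound which is uniform in the leading coefficient.

\begin{proposition}\label{pr:quad}
If~$\theta$ is rational, with denominator~$s$ in lowest terms, then
$$ S'\ll x\Big\{\Big(\frac{r^2}x\Big)^{1/10}+\Big(\frac1s+\frac{rs}{x^2}\Big)^{1/4}\Big\}. $$
\end{proposition}

\begin{proof}
We may assume that~$\cI$ is $k$-adic. Let~$H$ be the largest power of~$k$ with~$16k^2r^2H^5\leq x$. If there is none, the result is trivial.

First apply Lemma~\ref{le:window} with~$(L,W,M)=(H,x/H,1)$. If~$\cN=1$, we get~$S'\ll xH^{-1/2}$, which is acceptable. Otherwise~$\|\theta Hl\|\leq rH/x$ for some~$0<l<H$, and so
$$ \theta=\frac bt+\eta,\qquad(b,t)=1,\quad 1\leq t\leq H^2,\quad t|\eta|\leq\frac{rH}x. $$

We now apply Lemma~\ref{le:window} again, with other parameters. Let~$L$ be the largest power of~$k$ with~$L^2\leq t$. Let~$B$ be the largest power of~$k$ with~$B\leq x$ and~$|\eta|B^2\leq r$. Put
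$$ W=B/L,\qquad M=\min(x/B,\,H/L). $$
We have~$B\geq k^{-1}(xt/H)^{1/2}$, and hence~$W\geq k^{-1}(x/H)^{1/2}\geq4rt$. For~$z=mB+l$ with~$|m|<M$ and~$|l|<L$, we also have
$$ t|\eta Lz|\leq t|\eta|HB\leq tH(r|\eta|)^{1/2}\leq r(H^5/x)^{1/2}\leq1/4. $$
Suppose that~$(m,l)$ is counted by~$\cN$. Then~$\|\theta Lz\|\leq r/W\leq1/(4t)$, so~$\|bLz/t\|\leq1/(2t)$. It follows that
$$ t\mid Lz\qquad\text{and}\qquad|\eta z|\leq r/B. $$
If~$B=x$, then~$m=0$. If~$B<x$, then~$|\eta|k^2B^2>r$, which gives~$|z|<k^2B$ and~$|m|\leq k^2$. For each~$m$, the integer~$l$ lies in a single class modulo~$t/(t,L)\geq L$. Therefore~$\cN\ll1$, and~$S'\ll x(LM)^{-1/2}$.

It remains to note that~$LM=\min(H,Lx/B)$ and
$$ Lx/B\gg t^{1/2}\max\big(1,\ x(|\eta|/r)^{1/2}\big). $$
If~$\eta=0$, then~$t=s$ and~$Lx/B\gg s^{1/2}$. If~$\eta\neq0$, then~$t|\eta|\geq1/s$ and~$Lx/B\gg x(rs)^{-1/2}$.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:short}}\label{sec:main}

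Let~$0\leq w\leq1$ be a weight of scale~$x$ which equals~$1$ on~$\cI$, and put~$g(n)=w(n)\e_q(f(n))$. Then~$S=\sum_{n\in\cI}a_ng(n)$, and products of shifts of~$w$ are again weights of scale~$x$. We will use the inequality~$\sum_{0<h<H}(h,r)\leq H\tau(r)$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume~$x\geq q_*^{1/2}$. Put~$r=\fc_2(f)$. By Lemma~\ref{le:diff}, the integer~$\fc_1(\Delta_hf)$ divides~$r$, with quotient~$O((h,r))$. Lemma~\ref{le:PV} and~\eqref{eq:rho} then give
$$ U(h)\ll\tau(q)^C\big(r^{1/2}+x\varrho_{2d}(r)(h,r)^{1/2}\big)\qquad(h\neq0). $$
We apply Theorem~\ref{th:crit}(i). Since~$q_1\mid r$, we have~$\varrho_{2d}(r)^2\leq\min(1/q_1,r^{-2/(2d+1)})$, so
\begin{equation}\label{eq:first}
S\ll\tau(q)^Cx\Big(\frac1{\max(q_1,\,r^{2/(2d+1)})}+\frac r{x^2}\Big)^{1/6}.
\end{equation}
As~$r\leq q_*$, this implies~\eqref{eq:main} when~$r\geq q_*^{1/6}$.

Suppose now that~$r<q_*^{1/6}$. Write~$P=TQ+(q/r)R$, with~$R\in\ZZ[X]$ and~$T=t_2X^2+t_1X+t_0\in\ZZ[X]$. Then
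$$ \e_q(f(n))=\e\Big(\frac{T(n)}q\Big)\,\e_r\Big(\frac{R(n)}{Q(n)}\Big)\prod_{p\mid q}\ind_{[p\nmid Q(n)]}. $$
Each indicator is a linear combination of phases~$\e(jn/p)$, whose coefficients have absolute values adding up to at most~$d+1$. At the cost of a factor~$\tau(q)^C$, we are therefore reduced to sums~$S'$ with period~$r$ and~$\theta=2t_2/(q/r)$.

Any divisor~$q'$ of~$q$ modulo which~$f$ is linear divides~$q/r$. For~$q'\mid q/r$, the polynomial~$Q$ is not a zero divisor modulo~$q'$, so~$f$ is linear modulo~$q'$ exactly when~$q'\mid t_2$. Thus~$q/q_*=(q/r,t_2)$, and the denominator~$s$ of~$\theta$ is~$q_*/r$ or~$q_*/(2r)$. Now~$r^2/x\leq q_*^{-1/6}$ and~$s\gg q_*^{5/6}$, so Proposition~\ref{pr:quad} gives
$$ S\ll\tau(q)^Cx\big(q_*^{-1/60}+(q_*/x^2)^{1/4}\big). $$
The smaller of this bound and~\eqref{eq:first} gives~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:short}]
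Here all constants may also depend on~$\eta$. We may assume~$\eta\leq1$ and~$q>1$. By hypothesis, $\fc_m(f)=q$ for all~$m$. Put~$Z=q^{\eta/2}$. Group the prime factors of~$q$, with multiplicity, closing each group as soon as its product reaches~$Z$. This gives
$$ q=r_0r_1\cdots r_\ell,\qquad r_0\geq Z,\quad r_i\leq x/Z\ \ (0\leq i\leq\ell),\quad\ell\leq2/\eta. $$
If~$|G|\leq1$ is supported on an interval of length~$O(x)$, van der Corput's inequality states that
$$ \Big|\frac1x\sum_nG(n)\Big|^2\ll\frac1Z+\frac1Z\sum_{0<h_i<Z}\Big|\frac1x\sum_nG(n+r_ih_i)\overline{G(n)}\Big|. $$
We apply it for~$i=1,\dotsc,\ell$, starting from~$G(n)=g(n+h)\overline{g(n)}\e(\theta n)$ with~$h\neq0$. The sums which arise are those of Lemma~\ref{le:PV}, for the fractions
$$ F=\Delta_{r_\ell h_\ell}\cdots\Delta_{r_1h_1}\Delta_hf. $$
Their numerators and denominators have degree at most~$D=2^{\ell+1}d$. By~$\ell+1$ applications of Lemma~\ref{le:diff}, the integer~$\fc_1(F)$ divides~$r_0/(r_0,hh_1\cdots h_\ell)$, with bounded quotient. Averaging over the~$h_i$, we find
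$$ (U(h)/x)^{2^\ell}\ll\tau(q)^C\big(Z^{-1}+r_0^{1/2}x^{-1}+r_0^{-1/(D+1)}(r_0,h)\big)\ll\tau(q)^CZ^{-1/(D+1)}(r_0,h). $$
Hence~$U(h)\ll xq^{-c'}(r_0,h)$ for some~$c'=c'(d,\eta)\in(0,\eta)$. Since~$x\geq q^\eta$, the result follows from Theorem~\ref{th:crit}(i).
\end{proof}

\section{Optimality of the exponents}\label{sec:opt}

Both examples have the form~$a_n=\prod_i\phi(n_i)$. Here the~$n_i$ are the base-$k$ digits of~$n$, and~$\phi:\ZZ\to\{0,\pm1\}$ is supported on~$[0,L)$ for some~$L<k$, with~$\phi(0)=1$. Such a sequence is generated by an automaton with three states. In this section, implied constants are absolute.

\subsection{Quadratic phases}

\begin{proof}[Proof of Theorem~\ref{th:quad}(ii)]
Let~$\kappa>0$ be a small absolute constant, let~$k$ be large and odd, and put~$L=\lfloor\kappa k\rfloor$. The symmetric bilinear form
$$ \cB(u,v)=\sum_{0\leq m,n<L}u_mv_n\,\e(2mn/k) $$
satisfies~$|\cB(u,v)|\leq\sqrt k\,\|u\|_2\|v\|_2$, by orthogonality.

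By Khintchine's inequality, there is a vector of signs~$v$ with~$\sum_m|\sum_nv_n\e(2mn/k)|\gg L^{3/2}$. Taking for~$u$ the signs of either the real or the imaginary parts of the inner sums, we get~$|\cB(u,v)|\gg L^{3/2}$. By polarization, one of the two vectors~$\phi=(u\pm v)/2$ satisfies
$$ |\Lambda|\gg L^{3/2},\qquad\text{where }\Lambda=\cB(\phi,\phi). $$
Resetting~$\phi(0)=1$ changes~$\Lambda$ by~$O(L)$, so the bound persists.

For an entire function~$G$, put~$\|G\|_\infty=\max_{|y|\leq1}|G(y)|$ and
$$ J_\nu(G)=\sum_{0\leq m,n<k^\nu}a_ma_n\,\e\Big(\frac{2mn}{k^\nu}\Big)G\Big(\frac n{k^\nu}\Big). $$
Expanding~$(mk^\nu+n)^2$ shows that the sum in the theorem is~$J_\nu(G_0)$, with~$G_0(y)=\e(y^2)$. Now detach the last digit of~$m$ and the first digit of~$n$, by writing~$m=m_0+km'$ and~$n=n_0k^{\nu-1}+n'$. With~$y=n'/k^{\nu-1}$, we have
$$ \frac n{k^\nu}=\frac{n_0+y}k,\qquad\frac{2mn}{k^\nu}\equiv\frac{2m_0(n_0+y)}k+\frac{2m'n'}{k^{\nu-1}}\pmod1. $$
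Thus~$J_\nu(G)=J_{\nu-1}(\cL G)$, where
$$ \cL G(y)=\sum_{0\leq m,n<L}\phi(m)\phi(n)\,\e\Big(\frac{2m(n+y)}k\Big)G\Big(\frac{n+y}k\Big). $$
As~$J_0(G)=G(0)$, our sum equals~$(\cL^\nu G_0)(0)$.

For~$|y|\leq1$ and~$0\leq m,n<L$, we have~$\e(2my/k)=1+O(\kappa)$. By Schwarz's lemma, we also have~$G((n+y)/k)=G(0)+O(\kappa\|G\|_\infty)$. The bound for~$\cB$ now yields
$$ \|\cL G-\Lambda G(0)\|_\infty\ll\kappa\sqrt k\,L\,\|G\|_\infty\ll\kappa^{1/2}|\Lambda|\,\|G\|_\infty. $$
Fix~$\kappa$ so that the left-hand side is at most~$\frac12\e^{-2\pi}|\Lambda|\,\|G\|_\infty$. If~$\|G\|_\infty\leq\e^{2\pi}|G(0)|$, it follows that
$$ |\cL G(0)|\geq\tfrac12|\Lambda G(0)|,\qquad\|\cL G\|_\infty\leq\tfrac32|\Lambda G(0)|\leq3|\cL G(0)|. $$
So the condition~$\|G\|_\infty\leq\e^{2\pi}|G(0)|$, which holds for~$G_0$, is preserved by~$\cL$. By induction, $|(\cL^\nu G_0)(0)|\geq(|\Lambda|/2)^\nu$. Since~$|\Lambda|\gg k^{3/2}$, this is at least~$q^{3/4-\ee}$ when~$k$ is large enough.
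\end{proof}

\subsection{Two-point correlations}

\begin{proof}[Proof of Theorem~\ref{th:crit}(ii)]
Let~$L$ be large and~$k=2L$. There is a choice of signs~$\phi$ on~$[0,L)$ such that
\begin{equation}\label{eq:phi}
\sum_n\phi(n+h)\phi(n)\e(\theta n)\ll(L\log L)^{1/2}\qquad(h\neq0,\ \theta\in\RR).
\end{equation}
Indeed, for random signs and fixed~$h\neq0$, the non-zero products~$\phi(n+h)\phi(n)$ are independent signs. It is then enough to use Hoeffding's inequality for~$0<|h|<L$ and~$\theta\in L^{-2}\ZZ/\ZZ$. Replacing~$\phi$ by~$-\phi$ if necessary, we have~$\phi(0)=1$.

We write~$A\lesssim B$ if~$A\leq x^{\ee_L}B$ for~$x$ large in terms of~$L$, where~$\ee_L\to0$ as~$L\to\infty$. Let~$k^\nu\leq x<k^{\nu+1}$, and let~$V$ be the set of~$n\in[0,k^\nu)$ whose digits are all less than~$L$. Then~$x\lesssim|V|\leq x$, and~$A^\nu\lesssim1$ whenever~$1\leq A\ll\log L$.

For~$n,n'\in V$, the difference~$h=n'-n$ determines the differences of digits~$h_i=n'_i-n_i$, because these lie in~$(-L,L)$ and~$k=2L$. Let~$w(h)$ be the number of non-zero~$h_i$. The following sum factors over the digits, so~\eqref{eq:phi} gives
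\begin{equation}\label{eq:weight}
\Big|\sum_{n,\,n+h\in V}a_{n+h}a_n\e(\theta n)\Big|\lesssim xL^{-w(h)/2}.
\end{equation}
This is too large when~$w(h)$ is small. We will remove those correlations with a random multiplier.

Define the real numbers~$t\geq0$ and~$\rho>0$ by
$$ L^t=(x/\Delta)^{2/3},\qquad\rho^2=2^{-\nu}L^{-t}. $$
Let~$\mathbf A$ be the symmetric matrix indexed by~$V$ whose~$(n,n')$ entry is~$1$ if~$1\leq w(n'-n)\leq t$, and~$0$ otherwise. Its row sums are at most~$2^\nu L^t=\rho^{-2}$. Hence the eigenvalues of~$\Sigma=I-\rho^2\mathbf A$ lie in~$[0,2]$. Let~$(Y_n)_{n\in V}$ be a real Gaussian vector with covariance matrix~$\Sigma$ and with all means equal to~$\rho$. For~$n\neq n'$,
$$ \mathbb E\,Y_nY_{n'}=\begin{cases}0&\text{if }w(n'-n)\leq t,\\ \rho^2&\text{otherwise.}\end{cases} $$
For~$h\neq0$, put
$$ R(h,\theta)=\sum_{n,\,n+h\in V}a_{n+h}a_nY_{n+h}Y_n\e(\theta n). $$
By~\eqref{eq:weight}, we have~$|\mathbb E\,R(h,\theta)|\lesssim\rho^2xL^{-t/2}\leq\Delta$.

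The matrix of the quadratic form~$R(h,\theta)$ in~$Y$ has operator norm at most~$1$ and Hilbert--Schmidt norm at most~$\sqrt x$. Since~$\Sigma$ has norm at most~$2$ and~$\rho\leq1$, the variance of~$R(h,\theta)$ is~$O(x)$. A polynomial of degree~$2$ in Gaussian variables differs from its mean by more than~$\lambda$ standard deviations with probability~$O(\e^{-c\lambda})$, for an absolute~$c>0$; see~\cite[Theorem~6.7]{Janson}. We use this with~$\lambda=(\log x)^2$, for~$0<|h|<x$ and~$\theta\in x^{-2}\ZZ/\ZZ$. Together with the usual Gaussian tail bound, it shows that for large~$x$ some outcome satisfies
$$ \max_n|Y_n|\leq\log x,\qquad\sum_{n\in V}Y_n\geq\rho|V|-x^{1/2}\log x,\qquad|R(h,\theta)|\lesssim\Delta+x^{1/2}\leq2\Delta $$
for all these~$h$ and~$\theta$. The first inequality bounds the derivative of~$R$ in~$\theta$ by~$O(x^2\log^2x)$, so the last one extends to all real~$\theta$. Moreover, $\rho|V|\gtrsim x^{2/3}\Delta^{1/3}\geq x^{5/6}$.

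Now put~$g(n)=x^{-\ee/2}a_nY_n$ for~$n\in V$, and~$g(n)=0$ elsewhere. If~$L$ is large enough in terms of~$\ee$, and~$x$ is large, then~$|g|\leq1$ and~$U(h)\leq\Delta$ for~$h\neq0$, while
\[ \sum_na_ng(n)=x^{-\ee/2}\sum_{n\in V}Y_n\geq x^{2/3-\ee}\Delta^{1/3}. \qedhere \]
\end{proof}

\end{document}
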